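\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Fact}{Fact}

\newenvironment{Remark}{\begin{trivlist}\item[\hskip \labelsep {\bfseries Remark.}]}{\end{trivlist}}
\newenvironment{notation}{\begin{trivlist}\item[\hskip \labelsep {\bfseries Notation.}]}{\end{trivlist}}

\title{Automorphisms of small fields and Vaught's conjecture for difference fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
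\maketitle

\begin{abstract}
We prove that a field of characteristic zero with a small theory has no definable endomorphism other than the identity. Hence Vaught's conjecture holds for difference fields of characteristic zero. More generally, let $\sigma\neq\id$ be an endomorphism of a field $K$ with infinite fixed field $F$. If the infinite definable subfields of $F$ are separably closed, we show that $(K,\sigma)$ is neither small nor simple. This extends Hrushovski's theorem on automorphisms of superstable fields to all small theories and to all strongly stable theories. It also characterises the simple theories in which the conclusion of that theorem holds.
\end{abstract}

\par A bound on the number of types puts strong algebraic restrictions on an infinite field. Such a field is algebraically closed if it is $\omega$-stable (A. Macintyre \cite{Macintyre}) or superstable (G. Cherlin and S. Shelah \cite{Cherlin-Shelah}). F. Wagner \cite{Wagner} obtained the same conclusion for small fields, that is, fields with countably many types over the empty set. A countable theory that is not small has $2^{\aleph_0}$ countable models, so his theorem settles Vaught's conjecture for pure fields. Recently, W. Johnson and J. Ye \cite{Johnson-Ye} proved that infinite strongly stable fields are algebraically closed as well.

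\par For fields with an automorphism, the basic result is due to E. Hrushovski \cite[Proposition 3]{Hrushovski}: if $(K,\sigma)$ is superstable, then either $\sigma$ is the identity or its fixed field is finite. C. Milliet proved the same statement in positive characteristic for small fields \cite[Theorem 4.4]{Milliet-types}. He also obtained a version for stable fields of positive characteristic \cite[Corollary 5.7]{Milliet-NIP}. In characteristic $p$ it is enough to solve $\sigma(t)=t+1$, because a solution generates an extension of degree $p$ of the fixed field. In characteristic zero a solution is transcendental over the fixed field, and no contradiction follows. To our knowledge, it has remained open whether a small field of characteristic zero can have a nontrivial definable automorphism.

\par We show that it cannot. The proof is a study of the multiplicative group $H=\{\sigma(z)/z : z\in K^*\}$. In the superstable case, a computation with Lascar rank gives $H=K^*$, which is absurd when the fixed field is algebraically closed. Without this rank, we use the equation $\sigma(t)=t+1$ to produce elements of $H$. The quotient $(t+c)/t$ belongs to $H$ for every integer $c$. We show that it must then belong to $H$ for all $c$ in some definable field $R$. If $R$ is algebraically closed, $H$ contains every element of $R(t)$ that takes the value $1$ at infinity. The cosets of $H$ then detect the coefficients of expansions in powers of $1/t$, and this yields too many types.

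\par In section \ref{digits}, we isolate the combinatorial argument, which applies to small and to simple theories alike. In section \ref{group H}, we construct $t$ and $R$. The main theorem is proved in section \ref{main}. In section \ref{applications}, we deduce Hrushovski's statement for small and for strongly stable theories, and we count the countable models of any complete theory of difference fields of characteristic zero. We also show that the fixed field of a simple difference field with $\sigma\neq\id$ is never a pure algebraically closed field. So no simple theory can replace the pseudofinite fixed field of ACFA \cite{C-H} by a field that behaves like the constants of a differentially closed field.

\begin{notation}
A \emph{difference field} is a field $K$ with an endomorphism $\sigma$, which need not be surjective. We view it as a structure in the language of rings with a symbol for $\sigma$. We set
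$$F=\Fix(\sigma),\qquad \Delta=\{\sigma(z)-z : z\in K\},\qquad H=\{\sigma(z)/z : z\in K^*\}.$$
Thus $\Delta$ is an $F$-subspace of $K$ and $H$ is a subgroup of $K^*$. We say that $\sigma$ has \emph{infinite order} if $\sigma^n\neq\id$ for all $n\geq1$. Subrings contain $1$.

A structure in a countable language is \emph{small} if its theory has countably many $n$-types over $\emptyset$ for every $n$. A structure is \emph{simple} if no formula has the tree property in its theory. Stable structures are simple. Smallness and simplicity are inherited by structures interpretable over a finite set of parameters. See \cite{Tent-Ziegler} for these notions. Definable means definable with parameters unless we say otherwise.
\end{notation}

\section{Expansions with definable digits}\label{digits}

\par In this section, $K$ is a field, possibly with additional structure in a countable language. We consider sums $\sum\lambda_iy_i$ whose first coefficient can be recognised by a formula.

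\begin{definition}\label{digit system}
Let $\varphi(x,\overline{z})$ be a formula, where $x$ is a single variable. A \emph{digit system} for $\varphi$ consists of
\begin{itemize}
	\item a set $\Lambda\subseteq K$, whose elements are called digits;
	\item pairwise disjoint sets $Y_\lambda\subseteq K$ $(\lambda\in\Lambda)$, each defined by an instance of $\varphi$;
	\item a sequence $(y_n)_{n\geq0}$ in $K^*$;
\end{itemize}
such that for all $n\leq N$ and all $\lambda_n,\dots,\lambda_N\in\Lambda$,
$$\sum_{i=n}^N\lambda_iy_i\in y_nY_{\lambda_n}.\qquad(*)$$
\end{definition}

A digit system remains one if we discard some of its digits.

\begin{lemma}\label{tree}
\begin{enumerate}[(1)]
	\item If a formula has digit systems with arbitrarily many digits, then $K$ is not simple.
	\item Assume that there are $a\in K$ and a digit system with two digits in which the digits, the sets $Y_\lambda$ and the elements $y_n$ are all definable over $a$. Then $K$ is not small.
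\end{enumerate}
\end{lemma}
\begin{proof}
Fix a digit system for $\varphi$. For $\lambda_0,\dots,\lambda_n\in\Lambda$, let
$$X(\lambda_0,\dots,\lambda_n)=\sum_{i<n}\lambda_iy_i+y_nY_{\lambda_n}.$$
Each of these sets is defined by an instance of the formula
$$\psi(x;u,v,\overline{z})\equiv\exists x'\ \big(\varphi(x',\overline{z})\wedge x=u+vx'\big).$$
If $\lambda\neq\lambda'$, then $X(\lambda_0,\dots,\lambda_{n-1},\lambda)$ and $X(\lambda_0,\dots,\lambda_{n-1},\lambda')$ are disjoint, since $y_n\neq0$ and $Y_\lambda\cap Y_{\lambda'}=\emptyset$. On the other hand, by $(*)$,
$$\sum_{i=0}^N\lambda_iy_i\in\bigcap_{n=0}^N X(\lambda_0,\dots,\lambda_n).$$
So we have a tree of instances of $\psi$, of infinite height and with $|\Lambda|$ successors at each node. Its branches are consistent, and the successors of any node are pairwise inconsistent.

\par In case (1), compactness gives such a tree with infinitely many successors at each node. So $\psi$ has the tree property. In case (2), all the sets in the tree are definable over $a$, and the branches are $2^{\aleph_0}$ pairwise contradictory partial types over $a$. So there are $2^{\aleph_0}$ complete $2$-types over $\emptyset$.
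\end{proof}

A first consequence is the following known fact. For small structures, see \cite{Wagner} and \cite{Milliet-skew}; trees of cosets are the standard source of chain conditions in that setting.

\begin{lemma}\label{ring}
If $K$ is small or simple, then every subring $R$ of $K$ that is definable without parameters is a field.
\end{lemma}
\begin{proof}
Suppose that $r\in R$ is nonzero and not invertible in $R$. For $k\geq1$, consider the $2^k$ sums $\sum_{i<k}\varepsilon_ir^i$ with $\varepsilon_i\in\{0,1\}$. The difference of two of them has the form $\pm r^i(1+rs)$ with $i<k$ and $s\in R$. It does not belong to $r^kR$, because $1\notin rR$. Take these sums as digits, and set $Y_\lambda=\lambda+r^kR$ and $y_n=r^{kn}$. This is a digit system for the formula $x\in z_1+z_2R$, with $2^k$ digits. When $k=1$, the digits are $0$ and $1$ and everything is definable over $r$. By Lemma \ref{tree}, $K$ is neither simple nor small.
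\end{proof}

\section{The multiplicative group of quotients $\sigma(z)/z$}\label{group H}

\par Throughout this section, $(K,\sigma)$ is a small or simple difference field such that $F$ is infinite and $\sigma$ has infinite order.

\par We begin with the additive equation. In the small case, the next statement follows from \cite[Proposition 4.1]{Milliet-types}, and related surjectivity results appear in \cite[Section 5]{Milliet-NIP}. We give a direct proof that covers both of our hypotheses and does not require $\sigma$ to be surjective.

\begin{prop}\label{existence of t}
There is $t\in K$ such that $\sigma(t)=t+1$.
\end{prop}
\begin{proof}
The hypotheses and the conclusion depend only on the theory of $(K,\sigma)$. So we may assume that $(K,\sigma)$ is $\aleph_0$-saturated.

\par First, we find a subfield on which $\sigma$ is an automorphism of infinite order. Given $m\geq1$, choose $b$ with $\sigma^{m!}(b)\neq b$. As $\sigma$ is injective, the element $x=\sigma^m(b)$ satisfies
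$$x\in\sigma^n(K)\quad\mbox{and}\quad\sigma^n(x)\neq x$$
for $1\leq n\leq m$. By saturation, some $a\in K$ satisfies these conditions for all $n\geq1$. Then $\sigma^i(a)$ is well defined for every $i\in\Z$, and it is definable over $a$. Let $E$ be the subfield generated by these elements. Every element of $E$ is definable over $a$, and $\sigma$ restricts to an automorphism of $E$ of infinite order. Moreover, $\sigma^j(u)\equiv u\pmod\Delta$ for all $u\in E$ and $j\in\Z$.

\par Next, we construct a sequence $(y_n)_{n\geq0}$ in $E^*$ such that
$$y_n/y_i\in\Delta\quad\mbox{for all } i<n.\qquad(**)$$
Set $y_0=1$. Let $n\geq1$, assume that $y_0,\dots,y_{n-1}$ have been chosen, and put $c_i=y_i^{-1}$. The linear system
$$\sum_{j=0}^n\sigma^j(c_i)e_j=0\qquad(0\leq i<n)$$
has $n$ equations and $n+1$ unknowns. So it has a nonzero solution $(e_0,\dots,e_n)$ in $E^{n+1}$. The automorphisms $\sigma^{-j}$ of $E$ are distinct, hence linearly independent over $E$ by Dedekind's lemma. Therefore there is $x\in E$ such that
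$$y_n:=\sum_{j=0}^n\sigma^{-j}(e_j)\,\sigma^{-j}(x)\neq0.$$
For $i<n$, we get
$$c_iy_n=\sum_{j=0}^n\sigma^{-j}\big(\sigma^j(c_i)e_jx\big)\equiv x\sum_{j=0}^n\sigma^j(c_i)e_j=0\pmod\Delta.$$
This gives $(**)$.

\par Finally, suppose that $1\notin\Delta$. Since $\Delta$ is an $F$-subspace, the sets $Y_\lambda=\lambda+\Delta$ $(\lambda\in F)$ are pairwise disjoint. For $\lambda_n,\dots,\lambda_N\in F$, $(**)$ shows that
$$\sum_{i=n}^N\lambda_iy_i=y_n\Big(\lambda_n+\sum_{i=n+1}^N\lambda_i\frac{y_i}{y_n}\Big)\in y_nY_{\lambda_n}.$$
So we have a digit system with infinitely many digits for the formula $x-z\in\Delta$. If we keep only the digits $0$ and $1$, everything is definable over $a$. By Lemma \ref{tree}, $(K,\sigma)$ is neither simple nor small, a contradiction. Hence $1\in\Delta$.
\end{proof}

We now turn to the group $H$.

\begin{prop}\label{field R}
There is a subfield $R$ of $F$, definable without parameters, such that $(t+c)/t\in H$ whenever $c\in R$ and $\sigma(t)=t+1$.
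\end{prop}
\begin{proof}
Let $S=\{t\in K:\sigma(t)=t+1\}$. By Proposition \ref{existence of t}, $S$ is an additive coset of $F$, and it does not contain $0$. Set
$$A=\Big\{c\in F:\ \frac{t+c}{t}\in H\mbox{ for all }t\in S\Big\}.$$
Then $1\in A$, since $(t+1)/t=\sigma(t)/t$. Let $c,d\in A$ and $t\in S$. The element $u=t-d$ belongs to $S$, and
$$\frac{t+c-d}{t}=\frac{u+c}{u}\cdot\Big(\frac{u+d}{u}\Big)^{-1}\in H.$$
So $c-d\in A$, and $A$ is an additive subgroup of $F$. Let
$$R=\{r\in F:\ rA\subseteq A\}.$$
This is a subring of $F$, definable without parameters. It is a field by Lemma \ref{ring}. As $1\in A$, we have $R\subseteq A$.
\end{proof}

\begin{Remark}
Among meromorphic functions with the shift $t\mapsto t+1$, the equation $\sigma(z)/z=(t+c)/t$ is solved by $\Gamma(t+c)/\Gamma(t)$, which is rational exactly when $c\in\Z$. The proposition says that, in a small or simple theory, these rational solutions force the existence of solutions for a whole definable field of parameters $c$.
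\end{Remark}

\section{Difference fields with separably closed fixed field}\label{main}

\begin{theorem}\label{main theorem}
Let $(K,\sigma)$ be a difference field such that $\sigma\neq\id$ and $F$ is infinite. Assume that every infinite subfield of $F$ that is definable in $(K,\sigma)$ without parameters is separably closed. Then $(K,\sigma)$ is neither small nor simple.
\end{theorem}

Proposition \ref{field R} provides elements of $H$. We also need elements outside $H$, and these come from a standard observation (compare \cite[Lemma 4.3]{Milliet-types}).

\begin{lemma}\label{roots of unity}
If $F$ is separably closed, then $\Fix(\sigma^n)=F$ for all $n\geq1$, and $1$ is the only root of unity in $H$.
\end{lemma}
\begin{proof}
The restriction of $\sigma$ to $\Fix(\sigma^n)$ is an automorphism of finite order with fixed field $F$. So $\Fix(\sigma^n)$ is a finite Galois extension of $F$, and therefore equals $F$.

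Now let $\zeta=\sigma(z)/z$ with $\zeta^n=1$. Then $\zeta$ is separably algebraic over the prime field, so $\zeta\in F$. Hence $\sigma^n(z)=\zeta^nz=z$. By the first part, $z\in F$ and $\zeta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Suppose that $(K,\sigma)$ is small or simple. By hypothesis, $F$ is separably closed and $F\neq K$. By Lemma \ref{roots of unity}, $\sigma$ has infinite order, so the results of section \ref{group H} apply. Fix $t$ such that $\sigma(t)=t+1$. If $K$ has characteristic $p>0$, then $t\in\Fix(\sigma^p)\setminus F$, which contradicts Lemma \ref{roots of unity}. This is Milliet's argument.

\par So $K$ has characteristic zero. The field $R$ of Proposition \ref{field R} is then infinite, hence algebraically closed. Let $\Lambda$ be the infinite group of roots of unity of $R$, and set
$$Y_\lambda=\lambda H\quad(\lambda\in\Lambda),\qquad y_n=t^{-n}\quad(n\geq0).$$
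We claim that this is a digit system for the formula $x\in zH$. The sets $Y_\lambda$ are pairwise disjoint by Lemma \ref{roots of unity}. To check $(*)$, let $n\leq N$ and $\lambda_n,\dots,\lambda_N\in\Lambda$. Put $d=N-n$. The polynomial
$$P(X)=\sum_{i=n}^N\frac{\lambda_i}{\lambda_n}X^{N-i}\in R[X]$$
is monic of degree $d$. So $P(X)=\prod_{j=1}^d(X+c_j)$ for some $c_1,\dots,c_d\in R$. By Proposition \ref{field R},
$$\sum_{i=n}^N\lambda_it^{-i}=\lambda_nt^{-n}\,\frac{P(t)}{t^d}=\lambda_nt^{-n}\prod_{j=1}^d\frac{t+c_j}{t}\in t^{-n}\lambda_nH.$$
This proves the claim.

\par As $\Lambda$ is infinite, $(K,\sigma)$ is not simple by Lemma \ref{tree}(1). If we keep only the digits $1$ and $-1$, everything is definable over $t$. So $(K,\sigma)$ is not small by Lemma \ref{tree}(2). This is a contradiction.
\end{proof}

\begin{Remark}
The hypothesis on subfields was used only for the two fields $F$ and $R$. Nothing is assumed about the algebraic extensions of $K$ itself.
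\end{Remark}

\section{Application: definable automorphisms and countable models}\label{applications}

\par The hypothesis of Theorem \ref{main theorem} is supplied by the following two results. A theory is \emph{strongly stable} if it is stable and strongly dependent. Every superstable theory is strongly stable.

\begin{Fact}[Wagner \cite{Wagner}]\label{small fields}
An infinite small field is algebraically closed.
\end{Fact}

\begin{Fact}[Johnson and Ye {\cite[Theorem 2.8]{Johnson-Ye}}]\label{strongly stable fields}
An infinite field definable in a strongly stable theory is algebraically closed.
\end{Fact}

Fact \ref{strongly stable fields} is needed only for the statements about strongly stable theories.

\begin{theorem}\label{no endomorphism}
Let $K$ be a field definable in a structure that is small or strongly stable, and let $\sigma$ be a definable endomorphism of $K$. Then $\sigma=\id$ or $\Fix(\sigma)$ is finite. In particular, $\sigma=\id$ if $K$ has characteristic zero.
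\end{theorem}
\begin{proof}
The difference field $(K,\sigma)$ is small in the first case and simple in the second. Its infinite definable subfields are algebraically closed, by Fact \ref{small fields} or Fact \ref{strongly stable fields} respectively. Now apply Theorem \ref{main theorem}.
\end{proof}

The Frobenius map of an algebraically closed field shows that the alternative of a finite fixed field does occur. It disappears for definable groups of automorphisms.

\begin{cor}
Let $K$ be an infinite field definable in a structure that is small or strongly stable. Let $G$ be a definable group with a faithful definable action on $K$ by field automorphisms. Then $G$ is trivial.
\end{cor}
\begin{proof}
In characteristic zero, this is contained in Theorem \ref{no endomorphism}. Assume that $K$ has characteristic $p>0$, and pass to an $\aleph_0$-saturated model. By the above facts, $K$ contains $\mathbb{F}_{p^n}$ for every $n$. The pointwise stabiliser of $\mathbb{F}_{p^n}$ is a definable subgroup of finite index in $G$. If $G$ were infinite, then by saturation some $g\neq1$ would fix all these fields pointwise, contrary to Theorem \ref{no endomorphism}. So $G$ is finite. Then $K$ has finite degree over the fixed field of $G$, which is therefore infinite. Theorem \ref{no endomorphism} shows that $G=1$.
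\end{proof}

We can now count countable models.

\begin{theorem}\label{Vaught}
Let $T$ be a complete theory of difference fields with infinite fixed field. If the models of $T$ are algebraically closed and satisfy $\sigma=\id$, then $T$ has $\aleph_0$ countable models up to isomorphism. Otherwise, it has $2^{\aleph_0}$. In particular, Vaught's conjecture holds for difference fields of characteristic zero.
\end{theorem}
\begin{proof}
In the first case, a countable model is determined by its transcendence degree, which can be any cardinal at most $\aleph_0$. In all other cases, $T$ is not small, by Fact \ref{small fields} or Theorem \ref{no endomorphism}. So some type space $S_n(T)$ is uncountable. Being compact and metrisable, it has $2^{\aleph_0}$ points. Each type is realised in a countable model, and a countable model realises only countably many types. Hence there are $2^{\aleph_0}$ countable models.
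\end{proof}

\begin{Remark}
For the same reason, a countable complete theory has $2^{\aleph_0}$ countable models as soon as one of its models interprets a field of characteristic zero with a nontrivial endomorphism. So Vaught's conjecture also holds for fields of characteristic zero with any countable family of endomorphisms, commuting or not.
\end{Remark}

We end with two consequences for simple theories. The first only involves the structure induced on the fixed field by the sets definable without parameters.

\begin{cor}
Let $(K,\sigma)$ be a simple difference field such that $\sigma\neq\id$ and $F$ is infinite. Then the structure induced on $F$ is neither small nor strongly stable. In particular, $F$ is not a pure algebraically closed field.
\end{cor}
\begin{proof}
Otherwise, Fact \ref{small fields} or Fact \ref{strongly stable fields}, applied to the induced structure, gives the hypothesis of Theorem \ref{main theorem}.
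\end{proof}

The second says that, in a simple theory, the only obstruction to Hrushovski's statement is the one that comes from Galois theory.

\begin{cor}\label{equivalence}
For a simple structure $\mathcal{M}$, the following are equivalent:
\begin{enumerate}[(1)]
	\item every infinite field interpretable in $\mathcal{M}$ is separably closed;
	\item in every difference field interpretable in $\mathcal{M}$, either $\sigma=\id$ or $\Fix(\sigma)$ is finite.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{main theorem} shows that (1) implies (2). Conversely, let $k$ be an infinite interpretable field with a finite Galois extension $L\neq k$, and let $\sigma\neq\id$ belong to its Galois group. Once a basis of $L$ over $k$ is fixed, the multiplication of $L$ and the map $\sigma$ are given by finitely many parameters from $k$. So $(L,\sigma)$ is interpretable. Its fixed field contains $k$, and (2) fails.
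\end{proof}

\begin{Remark}
1. In a stable structure, condition (1) always holds for fields of positive characteristic \cite{CFTY}. According to the recent preprint \cite{New}, it can fail in characteristic zero. Granting this, one cannot replace ``strongly stable'' by ``stable'' in Theorem \ref{no endomorphism}. The automorphisms obtained in this way have finite order. We do not know whether a stable field of characteristic zero can have a definable automorphism of infinite order.
\par 2. Theorem \ref{Vaught} does not cover infinite difference fields of positive characteristic with finite fixed field. We do not settle Vaught's conjecture for these.
\end{Remark}

\end{document}
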